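\documentclass[a4paper]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\rd{\mathrm{d}}
\def\ri{\mathrm{i}}
\def\bp{\mathbf{p}}
\def\eps{\varepsilon}
\def\WK{\mathrm{WK}}
\def\obs{\mathrm{obs}}

\title[The Charge of Heavy Nuclei]{The Charge of Heavy Nuclei:
  Screening by the Dirac Sea beyond the Critical Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We consider the Dirac sea around a very small nucleus in the
  Pauli--Villars regulated Hartree approximation of quantum
  electrodynamics. The atomic number $Z$ tends to infinity while $Z/c$
  is fixed but arbitrary, in particular larger than one. We construct
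  spherically symmetric self-consistent vacua and find their charge to
  leading order, by a closed formula that is free of the ultraviolet
  cut-off. If the nuclear radius is below an explicit threshold, the
  charge seen from outside is less than $c$, however large $Z/c$
  is. This establishes, in this model, the limiting charge of a point
  source predicted by G\"artner, Heinz, M\"uller, and Greiner. The main
  tool is a Friedel sum rule for the Wichmann--Kroll density.
\end{abstract}

\maketitle

\section{Introduction and outline of paper}

Schr\"odinger's theory describes atoms of any atomic number $Z$.
Dirac's theory does not. In Hartree units the lowest eigenvalue of the
Coulomb--Dirac operator is $c^2\sqrt{1-(Z/c)^2}$, and beyond
$Z=c\approx137$ the operator has no distinguished selfadjoint
realization. For this reason the asymptotic theory of heavy
relativistic atoms assumes $Z/c<1$. Under this hypothesis Handrek and
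Siedentop \cite{HS} found the Scott correction in the Furry picture,
Fournais et al.\ \cite{FLT} treated Dirac--Fock theory, and Meng and
Siedentop \cite{MS} compared different choices of the Dirac sea (see
also the review \cite{FMS}). In that range the sea has to be chosen,
but no bound state enters it. By the recent theorem of Ammari and Qiu
\cite{AQ} this is true for every shape of the nucleus.

What lies beyond has been discussed in physics for a long time
(Zeldovich and Popov \cite{ZP}, Greiner et al.\ \cite{GMR}). One gives
the nucleus a radius $R$. If $Z>c$, more and more levels dive into the
sea as $R$ decreases. They are filled, and the charged vacuum screens
the nucleus. M\"uller and Rafelski \cite{MR} and Migdal et al.\
\cite{MPV} described this by Thomas--Fermi theory. G\"artner, Heinz,
M\"uller, and Greiner \cite{GHMG} concluded from approximate
self-consistent calculations that a point source cannot show a charge
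larger than $137$. Linear vacuum polarization acts on the same length
scales and leads to the zero charge problem of Landau and Pomeranchuk
\cite{LP}; see Kolomeisky et al.\ \cite{KSZ} for a semiclassical
discussion of both effects. For impurities in graphene, Shytov et al.\
\cite{SKL} argued with Friedel's sum rule that the screened charge obeys
a flow equation in the logarithm of the distance. The heuristic picture
behind our proof is theirs.

The mathematical results concern other regimes. Hainzl \cite{H} showed
that the charge of the vacuum jumps when a level dives, and Pickl and
D\"urr \cite{PD} proved adiabatic pair creation, both for a given
potential. Hainzl, Lewin, and S\'er\'e \cite{HLS} constructed the
self-consistent vacuum with a momentum cut-off. Gravejat, Lewin, and
S\'er\'e \cite{GLS1,GLS2} proved charge renormalization and, for a fixed
nucleus, an expansion in the physical coupling constant. The gauge
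invariant model with Pauli--Villars regularization was solved for weak
fields by Gravejat, Hainzl, Lewin, and S\'er\'e \cite{GHLS}. We know of
no result that determines the charge of the vacuum when it is comparable
to $Z$.

We determine it here for every value of $Z/c$, and we obtain the
limiting charge. Our results are confined to the Hartree approximation
and to spherical symmetry. We do not prove uniqueness of the vacuum, but
we show that all admissible solutions have the same asymptotics. The
radius is exponentially small in $c$, as it must be for the vacuum to
carry a finite fraction of $Z$. Thus we treat the point limit, not the
nuclei of superheavy elements. The outer electrons of the atom are not
included.

In Section \ref{s:main} we define the model and state the results.
Section \ref{s:WK} bounds the nonlinear part of the vacuum density,
uniformly in the number of levels that have dived. In Section
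\ref{s:asym} we prove the sum rule and derive the flow of the charge.
Appendix \ref{s:ex} contains the existence proof and Appendix
\ref{s:eps} an estimate on the linear polarization.

\section{Notations and main results}\label{s:main}

From now on $\hbar$, the electron mass, and the velocity of light are
one, and $\alpha$ is the fine structure constant ($1/c$ in Hartree
units). The nucleus has the density $Z\nu_R$ with
$\nu_R=R^{-3}\nu(\cdot/R)$. Here $\nu\geq0$ is bounded, radial, supported
in the unit ball, and has integral one. The ultraviolet cut-off is called
$\Lambda$. We fix $\kappa$, $T$, and $L$, and let $Z\to\infty$ with
\begin{equation}\label{regime}
  \alpha Z=\kappa\in(0,\infty),\qquad R=e^{-T/\alpha},\qquad
  \Lambda=e^{L/\alpha},\qquad 0<T\leq L<\tfrac{3\pi}2 .
\end{equation}
The last inequality keeps the cut-off below the Landau pole. We put
$\tau(s):=1-2s/(3\pi)$.

\subsection{The self-consistent vacuum}
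Let $D_{m,V}:=\boldsymbol\alpha\cdot\bp+m\beta-V$. Following \cite{GHLS}
we use two auxiliary masses,
\[
  (m_0^2,m_1^2,m_2^2):=(1,1+\Lambda^2,1+2\Lambda^2),\qquad
  (c_0,c_1,c_2):=(1,-2,1).
\]
With the bare coupling constant $\alpha_0$ the Hartree equation of the
vacuum reads formally
\begin{equation}\label{formal}
  -\Delta V=4\pi\alpha_0(Z\nu_R-\rho),\qquad
  \rho(x)=-\frac12\sum_{j}c_j\tr_{\mathbb C^4}\sgn(D_{m_j,V})(x,x).
\end{equation}
We give it a meaning in the customary way, splitting $\rho$ into the
Uehling term, which is linear in $V$, and the Wichmann--Kroll density
$\rho^\WK$ \cite{WK,Gy}.

The linear term is $(4\pi)^{-1}\bp^2M(\bp)V$, where \cite{GHLS}
\[
  M(\xi):=\frac2\pi\int_0^1u(1-u)
  \log\frac{(A_u+\Lambda^2)^2}{A_u(A_u+2\Lambda^2)}\,\rd u,
  \qquad A_u:=1+u(1-u)|\xi|^2 .
\]
The physical coupling constant is $\alpha=\alpha_0/(1+\alpha_0M(0))$, and
the dielectric function is $\eps(\xi):=1-\alpha(M(0)-M(\xi))$. We have
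$0\leq M\leq M(0)$, and
$M(\xi)=\frac2{3\pi}\log(\Lambda/\max\{1,|\xi|\})+O(1)$ for
$|\xi|\leq\Lambda$. Hence
\begin{equation}\label{eps}
  \tau(L)+O(\alpha)\leq\eps\leq1,\qquad
  \eps(1/r)=\tau\bigl(\alpha\log_+\tfrac1r\bigr)+O(\alpha)
  \quad(r\geq R).
\end{equation}

The Wichmann--Kroll density is defined by partial waves. We use the
following potentials.
\begin{definition}
  Put $\omega(r):=\min\{1,r/R\}^{1/4}$. A real radial function $V$ is
  $K$-admissible if it is locally absolutely continuous in $r>0$,
  vanishes at infinity, and $|V'(r)|\leq K\omega(r)/r^2$. A family of
  potentials depending on $Z$ is admissible if $K$ can be chosen
  independently of $Z$.
\end{definition}
Such a potential obeys
\begin{equation}\label{V}
  |V(r)|\leq\tfrac43K\omega(r)/r .
\end{equation}
There is no smallness condition on $K$. By Hardy's inequality $V$ has
relative bound zero, so $D_{m,V}$ is selfadjoint on $H^1$ with essential
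spectrum $\mathbb R\setminus(-m,m)$. It is the direct sum over
$k\in\mathbb Z\setminus\{0\}$ of $2|k|$ copies of
\begin{equation}\label{h}
  h_k[V]:=\begin{pmatrix}-\ri\partial_r-V&\mu\\
    \bar\mu&\ri\partial_r-V\end{pmatrix},\qquad \mu(r):=\frac kr+\ri m ,
\end{equation}
acting in $L^2(\mathbb R_+:\mathbb C^2)$. (This is the usual radial
operator \cite{Th} after a constant change of basis.) Let $G_V(r,r')$ be
the kernel of $(h_k[V]-z)^{-1}$ and $g_V(r,z):=\tr G_V(r,r)$. The jump of
$G_V$ on the diagonal is traceless, so $g_V$ is well defined. The term of
$g_V$ that is linear in $V$ is $g^{(1)}_V:=\tr(G_0VG_0)(r,r)$. We set
\begin{equation}\label{n}
  n_{k,m}(r):=-\frac1\pi\int_0^\infty
  \re\bigl(g_V-g_0-g^{(1)}_V\bigr)(r,\ri\eta)\,\rd\eta
  +\delta_{k,m}|\psi_{k,m}(r)|^2 .
\end{equation}
Here $\psi_{k,m}$ is the normalized zero mode of $h_k[V]$ if there is
one, and zero otherwise. The number $\delta_{k,m}\in[-\frac12,\frac12]$
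allows for any occupation of a level at the Fermi energy. Finally,
\[
  w_{k,m}:=n_{k,m}+n_{-k,m},\qquad
  \rho^\WK(x):=\frac1{4\pi|x|^2}\sum_jc_j\sum_{k=1}^\infty
  2k\,w_{k,m_j}(|x|).
\]
By Proposition \ref{p:bound} the integrals and the sum converge and
$\rho^\WK$ is integrable. Equation \eqref{formal} becomes
\begin{equation}\label{scf}
  V=\alpha\,\eps(\bp)^{-1}\bigl[(Z\nu_R-\rho^\WK)*|\cdot|^{-1}\bigr].
\end{equation}
We call a solution $(V,\delta)$ of \eqref{scf} a \emph{polarized
vacuum}. Since $\eps(0)=1$, the charge seen from far away is
\[
  Z_\obs:=Z-\int_{\mathbb R^3}\rho^\WK .
\]
Charge renormalization is already contained in $\alpha$. Thus $Z-Z_\obs$
is the charge of the electrons that the vacuum has acquired.

\subsection{Results}
For real $x$ put
\[
  \vartheta_k(x):=\sgn(x)\sqrt{(x^2-k^2)_+},\qquad
  \Theta(x):=\sum_{k=1}^\infty k\,\vartheta_k(x),\qquad
  B(x):=x+6\Theta(x).
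\]
Note that $B(x)=x$ on $[0,1]$ and $B(x)\sim2x^3$ at infinity. For
$0\leq s\leq T$ we define the running coupling constant $\gamma(s)>0$ by
\begin{equation}\label{gamma}
  \int_{\gamma(s)}^{\kappa/\tau(T)}\frac{\rd x}{B(x)}
  =\log\frac{\tau(s)}{\tau(T)} .
\end{equation}
Our main result is
\begin{theorem}\label{t:1}
  Assume \eqref{regime}. For large $Z$ there is an admissible family of
  polarized vacua. For every such family
  $\kappa_*:=\lim_{Z\to\infty}\alpha Z_\obs$ exists and is given by
  \begin{equation}\label{main}
    \boxed{\ \int_{\kappa_*}^{\kappa/\tau(T)}
      \frac{\rd x}{x+6\sum_{k\geq1}k\sqrt{(x^2-k^2)_+}}
      =\log\frac1{\tau(T)}.\ }
  \end{equation}
\end{theorem}
\begin{proof}
  Existence is shown in Appendix \ref{s:ex}. The formula is
  \eqref{gamma} at $s=0$, by the following theorem.
\end{proof}

\begin{theorem}\label{t:2}
  For every admissible family of polarized vacua
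  $\alpha Z_\obs\to\gamma(0)$ and
  \[
    \boxed{\ \sup_{r\geq R}\Bigl|rV(r)
      -\gamma\bigl(\alpha\log_+\tfrac1r\bigr)\Bigr|\to0
      \quad\text{as }Z\to\infty.\ }
  \]
\end{theorem}

The limits depend neither on the cut-off nor on the shape of the nucleus.
If $\kappa\leq\tau(T)$, then $\kappa_*=\kappa$. Otherwise
$\kappa_*<\kappa$, and the vacuum carries a finite fraction of $Z$. The
threshold is less than one because the Uehling term strengthens the
attraction at short distances.

\begin{corollary}[Limiting charge]\label{c:1}
  Let $I:=\int_1^\infty\rd x/B(x)$ and
  $T_*:=\frac{3\pi}2(1-e^{-I})$. For every $T$ the number $\kappa_*$ is
  bounded as a function of $\kappa$. If $T\geq T_*$, then
  \[
    \boxed{\ \sup_{\kappa>0}\ \lim_{Z\to\infty}\alpha Z_\obs
      =e^I\Bigl(1-\frac{2T}{3\pi}\Bigr)\leq1,\ }
  \]
  and the supremum is not attained.
\end{corollary}
\begin{proof}
  By \eqref{main}, $\kappa_*$ increases strictly with $\kappa$ to the
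  solution $\kappa_\infty$ of
  $\int_{\kappa_\infty}^\infty\rd x/B=-\log\tau(T)$. For $T\geq T_*$ the
  right side is at least $I$. Then $\kappa_\infty\leq1$, and the left
  side equals $I-\log\kappa_\infty$.
\end{proof}
Numerically $I\approx0.21$ and $T_*\approx0.9$, well below $3\pi/2$. The
value $1/\alpha$ itself appears if only the charge of the dived levels is
allowed to screen, as in the picture of \cite{GHMG}:

\begin{theorem}\label{t:3}
  Replace $\eps$ by $1$ in \eqref{scf}, and let $0<T\leq L$ with
  $T\geq\frac\pi4\int_1^\infty\rd x/\Theta(x)$. For large $Z$ there is an
  admissible family of solutions, and every such family obeys
  $\alpha Z_\obs\to\min\{\kappa,1\}$.
\end{theorem}

Below, constants may depend on $K,\kappa,T,L$, and $\nu$, but not on $Z$,
$m$, $r$, or $\eta$. They depend on $k$ only in Subsections
\ref{ss:id} and \ref{ss:sum}.

\section{The Wichmann--Kroll density of admissible potentials}\label{s:WK}

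The number of levels that have dived is of order $Z$. Nevertheless each
length scale carries only a bounded charge:

\begin{proposition}\label{p:bound}
  Let $V$ be $K$-admissible, $m>0$, and $k_0:=\max\{4K,100\}$. The
  channels with $|k|\geq k_0$ have no zero modes, and for all $\delta$
  \begin{align}
    |w_{k,m}(r)|&\leq\frac{C\omega(r)}{r(k+mr)^3} &&(k\geq k_0),
                                                     \label{high}\\
    |n_{k,m}(r)|&\leq\frac Cr\min\Bigl\{\omega(r),\frac1{1+mr}\Bigr\}
                &&(|k|<k_0).\label{low}
  \end{align}
  In particular
  \begin{equation}\label{sum}
    \sum_{k\geq1}2k|w_{k,m}(r)|
    \leq\frac Cr\min\Bigl\{\omega(r),\frac1{1+mr}\Bigr\}.
  \end{equation}
\end{proposition}

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. Since
$\sigma_1h_{-k}[V]\sigma_1=-h_k[-V]$, we have
\begin{equation}\label{conj}
  n_{-k,m}[V]=-n_{k,m}[-V]
\end{equation}
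with the sign of $\delta$ reversed. We may therefore assume $k\geq1$.

\subsection{Estimates on Green's functions}
Let $z=\ri\eta$ with $\eta>0$, and put
\[
  \Xi(r):=\frac kr+m+\eta,\qquad
  d(r,r'):=\Bigl|\int_r^{r'}\Xi\Bigr| .
\]
We write $u_-$ and $u_+$ for the solutions of $h_k[W]u=zu$ that are
square integrable at zero and at infinity. All potentials $W$ below are
real, bounded away from the origin, and integrable near it. Thus
$u_-=O(r^k)$ at zero. For $r>r'$
\begin{equation}\label{green}
  G_W(r,r')=\ri\,u_+(r)u_-(r')^{\mathsf T}\sigma_1/\det(u_+,u_-),
\end{equation}
and for $r<r'$ the two solutions are interchanged in the numerator.

\begin{lemma}\label{l:kernel}
  If $|W|\leq\Xi/3$ on $(0,r)$, then
  $|u_-(r')|\leq Ce^{-d(r,r')/4}|u_-(r)|$ for $r'\leq r$. If
  $|W|\leq\Xi/3$ everywhere, then $|G_W(r,r')|\leq Ce^{-d(r,r')/4}$.
\end{lemma}
\begin{proof}
  The equation reads
  $u'=(m\sigma_1+\frac kr\sigma_2-\eta\sigma_3+\ri W\sigma_3)u$. So
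  $\bigl||u|'\bigr|\leq\Xi|u|$, and
  $J:=u^*(\sigma_1+\sigma_2-\sigma_3)u$ obeys
  \[
    J'\geq(2\Xi-2\sqrt2|W|)|u|^2\geq\Xi|u|^2,\qquad
    |J|\leq\sqrt3|u|^2 .
  \]
  For $u_-$ we integrate from zero and get
  $J(r)\geq|u_-(r)|^2\int_0^r\Xi e^{-2d(r,\cdot)}=\frac12|u_-(r)|^2$.
  Together with $J'\geq\Xi J/\sqrt3$ this gives the first claim.
  Likewise $J\leq-\frac12|u_+|^2$ for $u_+$, which decays at the same
  rate to the right. The opposite signs of $J$ imply
  $|\det(u_+,u_-)|\geq C^{-1}|u_+||u_-|$ at each point. Now use
  \eqref{green}.
\end{proof}

We need three further tools.

\subsubsection*{Born terms}
Consider a product $G\,W\,G\cdots W\,G$ with $1\leq p\leq4$ potentials
bounded by $C\omega/r$ and with kernels bounded as in Lemma
\ref{l:kernel}. Then
\begin{equation}\label{chain}
  |(G\,W\,G\cdots W\,G)(r,r)|\leq C\omega(r)\,(r\Xi(r))^{-p}.
\end{equation}
To see this, let $r_1,\dots,r_p$ be the integration variables and $\ell$
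the $d$-length of the closed polygon $r,r_1,\dots,r_p,r$. The kernels
give $e^{-\ell/4}$, and $d(r,r_i)\leq\ell/2$. Since
$r\Xi(r)=k+(m+\eta)r\geq1$ and $|\log(r_i/r)|\leq d(r,r_i)/k$, we have
\[
  \frac1{r_i\Xi(r_i)}\leq\frac{1+\ell}{r\Xi(r)},\qquad
  \omega(r_1)\leq e^{\ell/8}\omega(r),\qquad \omega(r_i)\leq1 .
\]
The remaining factor $(1+\ell)^pe^{-\ell/8}$ has a bounded integral
against $\prod_i\Xi(r_i)\rd r_i$.

\subsubsection*{Localization}
Let $0\leq\chi\leq1$ be Lipschitz and equal to one near $r$. Suppose that
$W=V$ on the support of $\chi$ and $|W|\leq\Xi/3$ everywhere. With
$Y:=[h_k,\chi]=-\ri\sigma_3\chi'$ we have
\[
  \chi G_V\chi=\chi^2G_W-G_W\chi YG_W-G_WYG_VYG_W .
\]
Since $\|G_V\|\leq1/\eta$, Lemma \ref{l:kernel} yields
\begin{equation}\label{loc}
  |g_V-g_W|(r,\ri\eta)\leq
  C\int\bigl(|\chi'|+\eta^{-1}|\chi'|^2\bigr)e^{-d(r,\cdot)/2}.
\end{equation}

\subsubsection*{Small imaginary energies}
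The function $g_V(r,\cdot)$ is a Herglotz function. Its measure is the
local spectral measure of $h_k[V]$ at $r$, which has the mass
$|\psi_{k,m}(r)|^2$ at zero. For $\lambda\neq0$
\[
  \Bigl|\int_0^{\eta_0}\frac{\lambda\,\rd\eta}{\lambda^2+\eta^2}
  -\frac{\eta_0\lambda}{\lambda^2+\eta_0^2}\Bigr|
  \leq\frac{2\eta_0^2}{\lambda^2+\eta_0^2}.
\]
Hence, for every $\eta_0>0$,
\begin{multline}\label{small}
  -\frac1\pi\int_0^{\eta_0}\re g_V(r,\ri\eta)\,\rd\eta
  +\delta_{k,m}|\psi_{k,m}(r)|^2\\
  =-\frac{\eta_0}\pi\re g_V(r,\ri\eta_0)
  +O\bigl(\eta_0\im g_V(r,\ri\eta_0)\bigr).
\end{multline}
Moreover $g_0$ and $g_V^{(1)}$ are uniformly bounded, by Lemma
\ref{l:kernel} and \eqref{chain}.

\subsection{Proof of Proposition \ref{p:bound}}
\mbox{}

\textbf{Large angular momenta.} For $k\geq k_0$, \eqref{V} gives
$|V|\leq\Xi/3$ for all $\eta$. So $g_{\pm V}$ stays bounded as
$\eta\to0$, and there is no zero mode. We expand $g_{\pm V}$ to third
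order. The even orders cancel in the difference, and by \eqref{chain}
\[
  g_V-g_{-V}-2g^{(1)}_V=2\tr(G_0VG_0VG_0VG_0)(r,r)
  +O\bigl(\omega\,(r\Xi)^{-4}\bigr).
\]
In the third order term we replace each $V(r_i)$ by $V(r)$. The
quotients $r_i/r$ and $\Xi(r_i)/\Xi(r)$ lie between $e^{-\ell/2k}$ and
$e^{\ell/2k}$, and $|r_i-r|\leq\ell e^{\ell/2k}/\Xi(r)$. By the bound on
$V'$,
\[
  \Bigl|\prod_{i=1}^3V(r_i)-V(r)^3\Bigr|\prod_{i=1}^3\rd r_i
  \leq C\ell e^{5\ell/k}\,\frac{\omega(r)}{(r\Xi(r))^4}
  \prod_{i=1}^3\Xi(r_i)\rd r_i .
\]
As $k\geq100$, the replacement costs $O(\omega(r\Xi)^{-4})$. What remains
is $\frac13V(r)^3\partial_z^3g_0(r,\ri\eta)$. Its integral over $\eta>0$
is $\frac\ri3V(r)^3\partial_z^2g_0(r,0)$. This is purely imaginary,
because $g_0$ is real in the gap. Integrating the error over $\eta$ and
using \eqref{conj} gives \eqref{high}.

\textbf{Small angular momenta, all $r$.} Put $C_0:=16K$, and let
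$\eta_0:=C_0/r$ if $mr<C_0$ and $\eta_0:=1/(mr^2)$ otherwise. For
$\eta\geq\eta_0$ the potential $W:=V\mathbf 1_{[r/4,\infty)}$ obeys
$|W|\leq\Xi/3$. We take $\chi$ rising linearly on $[r/4,r/2]$. Then
\eqref{loc} and Lemma \ref{l:kernel} give
\[
  |g_V-g_W|+|g_V^{(1)}-g_W^{(1)}|
  \leq C\Bigl(1+\frac1{r\eta}\Bigr)e^{-r\Xi(r)/4},
\]
and here $1/(r\eta)\leq Cr\Xi(r)$. By \eqref{chain} for $W$ we obtain
$|g_V-g_0-g_V^{(1)}|\leq C(r\Xi)^{-2}$ for $\eta\geq\eta_0$. In
particular $g_V(r,\ri\eta_0)$ is bounded. So by \eqref{small} the energies
$\eta\leq\eta_0$ and the zero mode contribute $O(\eta_0)$. Altogether
$|n_{k,m}(r)|\leq C/(r(1+mr))$.

\textbf{Small angular momenta, small $r$.} Choose $\hat r=c_KR$, with
$c_K>0$ depending only on $K$, such that $|V(r')|\leq1/(3r')$ for
$r'\leq2\hat r$. Let $r\leq\hat r/2$, put
$W:=V\mathbf 1_{(0,2\hat r]}$, and let $\chi$ fall linearly on
$[\hat r,2\hat r]$. As before,
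\begin{equation}\label{inner}
  |g_V-g_0-g_V^{(1)}|\leq\frac{C\omega(r)}{(r\Xi(r))^2}
  +C\Bigl(1+\frac1{R\eta}\Bigr)e^{-\eta\hat r/4}\qquad(\eta>0).
\end{equation}
We integrate over $\eta\geq1/R$ and use \eqref{small} with $\eta_0=1/R$.
This gives $|n_{k,m}(r)|\leq C(\omega(r)/r+1/R)\leq C\omega(r)/r$. For
$r\geq\hat r/2$ the weight $\omega$ is bounded from below and the
previous step suffices. This proves \eqref{low}, and \eqref{sum} follows
by summation. \qed

\section{Asymptotic behavior of the charge}\label{s:asym}

The pointwise value of $n_{k,m}$ depends on phases accumulated at much
smaller distances. Its integral does not. The following sum rule
expresses this.

\begin{proposition}\label{p:friedel}
  Consider an admissible family of potentials with
  \[
    \sup_{R\leq r\leq1}
    \bigl|rV(r)-\Gamma(\alpha\log\tfrac1r)\bigr|\to0
  \]
  for some continuous function $\Gamma$ on $[0,T]$. Fix $k\geq1$ and
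  $s\in[0,T)$, and put $r=e^{-s/\alpha}$. Then, for any choice of
  $\delta$,
  \[
    \alpha\int_0^rn_{\pm k,1}(r')\,\rd r'\to
    \frac1\pi\int_s^T\vartheta_k(\Gamma(t))\,\rd t .
  \]
\end{proposition}

\subsection{Some identities}\label{ss:id}
Let $m=1$, $\im z>0$, and $R\leq r\leq1$. Put $a:=u_1/u_2$ for $u=u_-$
and $b:=u_2/u_1$ for $u=u_+$. Since
$(|u_2|^2-|u_1|^2)'=2\im z\,|u|^2$, we have $|a|,|b|<1$. The equation for
$u$ and \eqref{green} give
\begin{gather}
  a'=2\ri(z+V)a-\ri\mu-\ri\bar\mu a^2,\qquad
  b'=-2\ri(z+V)b+\ri\bar\mu+\ri\mu b^2,\label{ricc}\\
  g_V=\ri\,\frac{1+ab}{1-ab}.\notag
\end{gather}
For $X:=b/(1-ab)$ we find $X'=-2\ri(z+V-\bar\mu a)X+\ri\bar\mu$, whereas
$(\partial_za)'=2\ri a+2\ri(z+V-\bar\mu a)\partial_za$. Since
$g_V=\ri+2\ri aX$, it follows that
\begin{equation}\label{id}
  g_V=\ri+(X\partial_za)'-\ri\bar\mu\,\partial_za .
\end{equation}
Identities of this kind are familiar from the theory of rotation numbers
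(Johnson and Moser \cite{JM}).

We mark the quantities for $V=0$ by a superscript $0$. From the
Wronskian,
\[
  (a-a^0)(r')=\frac{\ri\int_0^{r'}V(u_1u_2^0+u_2u_1^0)}{(u_2u_2^0)(r')},
  \qquad
  \partial_za(r')=\frac{2\ri\int_0^{r'}u_1u_2}{u_2(r')^2},
\]
with $u=u_-$. Suppose $|V|+|\re z|\leq\Xi/3$ on $(0,r')$, where $\Xi$ is
formed with $\eta=\im z$. We absorb $\re z$ into the potential. Then
Lemma \ref{l:kernel} and the proof of \eqref{chain} show
\begin{equation}\label{a}
  |(a-a^0)(r')|\leq\frac{C\omega(r')}{r'\Xi(r')},\qquad
  |\partial_za(r')|\leq Cr' .
\end{equation}
The hypothesis holds for small $r'$, and it holds for all $r'$ if
$z=\ri\eta$ with $\eta\geq C/R$. Therefore
\[
  \Phi(z):=\ri\int_0^r\bar\mu\,(a-a^0)\,\rd r'
\]
is holomorphic in the upper half plane, and $\Phi(\ri\eta)\to0$ as
$\eta\to\infty$ by dominated convergence.

We integrate \eqref{id} over $(0,r)$ at $z=\ri\eta$. There is no boundary
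term at zero. Indeed $\partial_za\to0$ by \eqref{a}, and
$|X|\leq|g_V+\ri|/2$ is bounded by \eqref{inner} (for $k\geq k_0$ by
Lemma \ref{l:kernel}). At the other end, \eqref{ricc} gives
$|a|'\leq-2\im z\,|a|+2|\mu|$ and $|b|'\geq2\im z\,|b|-2|\mu|$.
Integrating over $(r/2,r)$ and $(r,\infty)$, respectively, we get
$|a(r)|+|b(r)|\leq C/(r\im z)$. Fix $C_1\geq1$ so large that this is at
most $\frac12$ for $\im z\geq\eta_0/2$, where
\[
  \eta_0:=C_1/r .
\]
By Cauchy's estimate, $|X\partial_za|(r,\ri\eta)\leq C/(r\eta^2)$ for
$\eta\geq\eta_0$. The same holds for $V=0$. Hence
\begin{equation}\label{intg}
  \int_0^r(g_V-g_0)(r',\ri\eta)\,\rd r'
  =-\Phi'(\ri\eta)+O\Bigl(\frac1{r\eta^2}\Bigr)\qquad(\eta\geq\eta_0).
\end{equation}

\subsection{Proof of Proposition \ref{p:friedel}}\label{ss:sum}
By \eqref{conj}, and since $\vartheta_k$ is odd, it suffices to treat
$n_{k,1}$. We write
\[
  \int_0^rn_{k,1}=I-II+III .
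\]
Here $I$ and $II$ are the contributions of $g_V-g_0$ and of $g_V^{(1)}$
from $\eta\geq\eta_0$, both with the factor $-1/\pi$ of \eqref{n}. The
term $III$ contains $\eta\leq\eta_0$ and the zero mode. The integrals over
$r'$ and $\eta\geq\eta_0$ may be exchanged, by \eqref{inner} for bounded
$\eta$ and by \eqref{chain} for $\eta\geq C/R$.

\textbf{The phase.} We claim that, uniformly in the disc
$|z-\ri\eta_0|\leq\eta_0/2$,
\begin{equation}\label{phase}
  \alpha\im\Phi(z)\to
  \int_s^T\bigl(\Gamma-\vartheta_k(\Gamma)\bigr)\,\rd t .
\end{equation}
We have $\im\Phi=\int_0^r\re[\bar\mu(a-a^0)]$. Since $|z|\leq C/R$,
\eqref{a} shows that $r'\leq R$ contributes $O(1)$. The range
$re^{-1/\sqrt\alpha}\leq r'\leq r$ contributes $O(\alpha^{-1/2})$. We cut
the rest into intervals of fixed length $\ell$ in the variable
$x=\log r'$; a last shorter interval contributes $O(\ell)$. On each of
them $zr'$ and $r'$ tend to zero and $r'V(r')$ differs by $o(1)$ from a
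constant $v$, uniformly. Thus the equation for $u$ is uniformly close to
\[
  \frac{\rd u}{\rd x}
  =\begin{pmatrix}\ri v&-\ri k\\ \ri k&-\ri v\end{pmatrix}u .
\]
The quotient $a$ stays in the closed unit disc for both equations. By
Gronwall's inequality for \eqref{ricc}, the contribution of $a$ differs by
$o(1)$ from $\int\re(ka)\,\rd x$, evaluated for the constant system with
the same initial value $a(0)$.

For the constant system $(\arg u_2)'=-v+\re(ka)$. With
$\theta:=\sqrt{v^2-k^2}$, which may be imaginary or zero,
\[
  \frac{u_2(x)}{u_2(0)}=P(x)+Q(x)a(0),\qquad
  P:=\cos\theta x-\ri v\frac{\sin\theta x}\theta,\qquad
  Q:=\ri k\frac{\sin\theta x}\theta .
\]
Since $|P|^2-|Q|^2=1$ and $|a(0)|\leq1$, the argument of $P+Qa(0)$
differs from that of $P$ by less than $\pi/2$. If $|v|>k$, then $P$ runs
along an ellipse and its argument differs from $-\vartheta_k(v)x$ by less
than $\pi/2$. If $|v|\leq k$, then $\re P>0$. In both cases
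\[
  \Bigl|\int_0^\ell\re(ka)\,\rd x
  -\ell\bigl(v-\vartheta_k(v)\bigr)\Bigr|\leq\pi ,
\]
whatever the initial value is. For $a^0$ we use this with $v=0$. There
are $O(1/(\alpha\ell))$ intervals. So \eqref{phase} holds up to
$O(1/\ell)+o(1)$, and $\ell$ is arbitrary.

\textbf{Estimate on $I$.} Integrating \eqref{intg} over $\eta$ gives
$I=-\pi^{-1}\im\Phi(\ri\eta_0)+O(1)$. By \eqref{phase},
\[
  \alpha I\to\frac1\pi\int_s^T\bigl(\vartheta_k(\Gamma)-\Gamma\bigr)\,\rd t .
\]

\textbf{Estimate on $II$.} The kernel $\tr G_0(r',r'')G_0(r'',r')$ is
symmetric and bounded by $Ce^{-d(r',r'')/2}$. Its integral over $r'$ is
$\partial_zg_0(r'',z)$. Hence, for $\eta\geq\eta_0$,
\[
  \Bigl|\int_0^r\bigl(g_V^{(1)}-V\partial_zg_0\bigr)\Bigr|
  \leq C\iint_{r'<r<r''}\bigl(|V(r')|+|V(r'')|\bigr)e^{-d(r',r'')/2}
  \leq\frac C{r\eta^2}.
\]
The function $g_0(r',\ri\eta)$ is bounded and tends to $\ri$ as
$\eta\to\infty$. Integration over $\eta$ therefore yields
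\[
  II=-\frac1\pi\int_0^rV(r')\bigl(1-\im g_0(r',\ri\eta_0)\bigr)\,\rd r'
  +O(1).
\]
For $r'\leq r$ we have
$\im g_0(r',\ri\eta_0)\leq C\eta_0\int e^{-d(r',\cdot)/2}
\leq C(r'/r)^{1/2}$. So this term contributes $O(1)$, and
$\alpha II\to-\pi^{-1}\int_s^T\Gamma$.

\textbf{Estimate on $III$.} The bounded functions $g_0$ and $g_V^{(1)}$
contribute $O(r\eta_0)=O(1)$. We integrate \eqref{small} over $(0,r)$.
Since $\im g_V\geq0$, we obtain with \eqref{intg}
\[
  |III|\leq C+C\eta_0\Bigl|\int_0^rg_V(r',\ri\eta_0)\,\rd r'\Bigr|
  \leq C+C\eta_0|\Phi'(\ri\eta_0)| .
\]
By \eqref{phase} the harmonic function $\alpha\im\Phi$ converges
uniformly to a constant on a disc of radius $\eta_0/2$. The gradient
estimate for harmonic functions gives
$\alpha\eta_0\Phi'(\ri\eta_0)\to0$. Thus $\alpha III\to0$, and the three
estimates prove the proposition. \qed

\subsection{Proof of Theorems \ref{t:2} and \ref{t:3}}
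For a $K$-admissible $V$ and any $\delta$ put
\[
  q(r):=\alpha\int_{|x|<r}(Z\nu_R-\rho^\WK),\qquad
  F[V,\delta](r):=-r^2\partial_r\bigl(\text{right side of \eqref{scf}}\bigr).
\]
Equation \eqref{scf} is equivalent to $-r^2V'=F[V,\delta]$. By
\eqref{sum} and $\alpha\log(1/R)=T$ we have
\begin{equation}\label{q}
  \begin{gathered}
    |q|\leq C\omega,\qquad q(R)=\kappa+O(\alpha),\qquad
    |rq'(r)|\leq C\alpha\quad(r\geq R),\\
    q(r)=q(1)+O(\alpha)\quad(1\leq r\leq\infty).
  \end{gathered}
\end{equation}
Lemma \ref{l:eps} in Appendix \ref{s:eps} shows that
\begin{equation}\label{F}
  F[V,\delta](r)=\frac{q(r)}{\eps(1/r)}+O(\alpha\omega(r)).
\end{equation}

With a view to the existence proof we prove slightly more than Theorem
\ref{t:2}. Let $[x]_y:=\max\{-y,\min\{x,y\}\}$ and
\[
  C_\nu:=\sup_{0<t\leq1}t^{-1/4}\int_{|x|<t}\nu\ \geq1,\qquad
  K_0:=\kappa C_\nu/\tau(L).
\]

\begin{proposition}\label{p:flow}
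  Let $K>K_0$ and consider a family $(V,\delta)$ with $K$-admissible $V$
  such that
  \begin{equation}\label{trunc}
    -r^2V'(r)=\bigl[q(r)/\eps(1/r)\bigr]_{K\omega(r)}+O(\alpha\omega(r)).
  \end{equation}
  Then the conclusions of Theorem \ref{t:2} hold, and
  $|F[V,\delta]|\leq(K_0+o(1))\omega$.
\end{proposition}

Theorem \ref{t:2} follows. Indeed, we may enlarge $K$, and a
$K$-admissible solution obeys $-r^2V'=F=[F]_{K\omega}$, which implies
\eqref{trunc} by \eqref{F}.

\begin{proof}
  By \eqref{q} the functions $s\mapsto q(e^{-s/\alpha})$ are uniformly
  bounded and uniformly Lipschitz on $[0,T]$. Every sequence of values of
  $Z$ has a subsequence along which they converge uniformly to some
  $\bar q$, and $\bar q(T)=\kappa$. Put $\Gamma:=[\bar q/\tau]_K$. By
  \eqref{eps}, \eqref{q}, and \eqref{trunc},
  $f(r):=-r^2V'(r)=\Gamma(\alpha\log_+(1/r))+o(1)$ uniformly in
  $r\geq R$. Since $rV(r)=\int_1^\infty f(rt)t^{-2}\rd t$ and $\Gamma$ is
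  uniformly continuous,
  \begin{equation}\label{rV}
    \sup_{r\geq R}
    \bigl|rV(r)-\Gamma\bigl(\alpha\log_+\tfrac1r\bigr)\bigr|\to0 .
  \end{equation}
  So Proposition \ref{p:friedel} applies to each channel of the physical
  mass. By \eqref{high} the channels $k>k_1\geq k_0$ contribute at most
  $C/k_1$ to $q(r)$ for $r\leq1$. The two auxiliary masses contribute
  $O(\alpha)$, by \eqref{sum} and $\Lambda R\geq1$. Thus
  \begin{equation}\label{flow}
    \bar q(s)=\kappa-\frac4\pi\int_s^T\Theta(\Gamma(t))\,\rd t .
  \end{equation}

  The function $\Theta$ has the sign of its argument and vanishes on
  $[-1,1]$. Following \eqref{flow} downwards from $s=T$ we see that
  $0<\bar q\leq\kappa$. Hence $\bar q/\tau\leq K_0<K$, and the truncation
  is void: $\bar q=\tau\Gamma$. Differentiating \eqref{flow} gives
  \[
    \tau\Gamma'=\frac2{3\pi}\Gamma+\frac4\pi\Theta(\Gamma)
    =\frac2{3\pi}B(\Gamma),\qquad \Gamma(T)=\frac\kappa{\tau(T)} .
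  \]
  Since $B(\Gamma)>0$, we can separate the variables. The result is
  \eqref{gamma}, so $\Gamma=\gamma$ for every subsequence. Now
  \eqref{rV} and $\alpha Z_\obs=q(\infty)\to\bar q(0)=\gamma(0)$ are the
  claims of Theorem \ref{t:2}.

  Finally, $|q|\leq\kappa+o(1)$ for $r\geq R$. For $r\leq R$ we have
  $|q|\leq(\kappa C_\nu+C\alpha)\omega$ by \eqref{sum}. The bound on $F$
  follows from \eqref{eps} and \eqref{F}.
\end{proof}

For Theorem \ref{t:3} we replace $\eps$ and $\tau$ by $1$ here and in
Appendix \ref{s:ex}. Then $F=q$, and \eqref{flow} reads
$\bar q'=\frac4\pi\Theta(\bar q)$ with $\bar q(T)=\kappa$. If
$\kappa\leq1$, then $\bar q$ is constant. If $\kappa>1$, then $\bar q$
falls to $1$ at $s=T-\frac\pi4\int_1^\kappa\rd x/\Theta>0$. It stays there
for smaller $s$, because $\Theta$ is nonnegative on $[0,\infty)$ and
vanishes on $[0,1]$. \qed

\appendix

\section{Existence of polarized vacua for large $Z$}\label{s:ex}

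Fix $K>K_0$. The set
$\mathfrak X:=\{f\in L^\infty(\mathbb R_+:\mathbb R)\mid|f|\leq K\omega\}$
is convex, and it is compact and metrizable in the weak-$*$ topology.
Each $f\in\mathfrak X$ defines the $K$-admissible potential
$V_f(r):=\int_r^\infty f(t)t^{-2}\rd t$. Let $\mathcal T(f)$ be the closed
convex hull of the functions $[F[V_f,\delta]]_{K\omega}$, where $\delta$
runs over all occupation numbers. Only finitely many of these numbers
matter, since zero modes require $|k|<k_0$.

We show, for fixed $Z$, that $\mathcal T$ has a closed graph. Let
$f_n\to f$ and let $\delta^{(n)}$ be arbitrary. Then $V_{f_n}\to V_f$
uniformly away from the origin. By \eqref{V} and Hardy's inequality,
$h_k[V_{f_n}]\to h_k[V_f]$ in the norm resolvent sense. By the resolvent
identity the functions $g(r,z)$ converge too, locally uniformly off the
spectrum of $h_k[V_f]$. At large $\eta$ the integrand of \eqref{n} is
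dominated as in Section \ref{s:WK}.

If $h_k[V_f]$ has no zero mode, $n_{k,m}(r)$ therefore converges.
Otherwise zero is a simple isolated eigenvalue. Then $h_k[V_{f_n}]$ has
exactly one eigenvalue $\lambda_n$ near zero, $\lambda_n\to0$, and the
densities $|\psi_n|^2$ of the eigenfunctions converge pointwise. The pole
at $\lambda_n$ contributes
$-\frac12\sgn(\lambda_n)|\psi_n|^2+o(1)$ to the integral over $\eta\leq1$
in \eqref{n}, while the term $\delta^{(n)}_{k,m}|\psi_n|^2$ is present if
$\lambda_n=0$. The regular part converges by Cauchy's formula. So along a
subsequence the densities $\rho^\WK$ converge pointwise to the density of
$(V_f,\delta)$ for some $\delta$.

By \eqref{high} and \eqref{sum} the convergence is dominated. Hence $q$
converges pointwise. So does $F$, because $\eps(\bp)^{-1}$ is a constant
plus a convolution with a bounded integrable kernel (Appendix
\ref{s:eps}). Thus the set of truncated functions has a closed graph. Its
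support functions are then upper semicontinuous in $f$, and $\mathcal T$
has a closed graph as well.

A map with closed graph and nonempty convex values from a compact convex
subset of a locally convex space into itself has a fixed point (Fan
\cite{Fan}, Glicksberg \cite{Gl}). Let $f\in\mathcal T(f)$ and $V:=V_f$.

A change of $\delta$ changes $q$ by $O(\alpha\omega)$. This follows from
\eqref{low} for $r\leq R$, and from the normalization of the boundedly
many zero modes for $r\geq R$. By \eqref{F} it changes $F$ by
$O(\alpha\omega)$ too. Therefore $(V,0)$ fulfills \eqref{trunc}. By
Proposition \ref{p:flow}, $|F[V,\delta]|\leq K\omega$ for all $\delta$ once
$Z$ is large, so nothing is truncated. As $F[V,\delta]$ is affine in
$\delta$, these functions already form a compact convex set. Hence
$f=F[V,\delta]$ for some $\delta$, and $(V,\delta)$ solves \eqref{scf}.
\qed

\section{Properties of the dielectric function}\label{s:eps}

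We prove \eqref{F}. The field of the charge distribution
$\alpha(Z\nu_R-\rho^\WK)$ is $E(x)=q(|x|)x/|x|^3$. By \eqref{q},
\eqref{sum}, and the boundedness of $\nu$, it fulfills the hypothesis of
the following lemma. The radial component of $\eps(\bp)^{-1}E$ is $F/r^2$.

\begin{lemma}\label{l:eps}
  Suppose $|E(x)|+|x||\nabla E(x)|\leq C\omega(|x|)/|x|^2$. Then, with
  $r=|x|$,
  \[
    \Bigl|\bigl(\eps(\bp)^{-1}E\bigr)(x)-\frac{E(x)}{\eps(1/r)}\Bigr|
    \leq C\alpha\,\frac{\omega(r)}{r^2}.
  \]
\end{lemma}
\begin{proof}
  Let $S:=1/\eps-1/\eps(\infty)$. For fixed $\Lambda$ the function $S$
  and its derivatives are integrable. So $S(\bp)$ is a convolution with a
  bounded integrable kernel $\mathcal K$. For multi-indices
  $\varsigma\neq0$, each function $\log(m_j^2+u(1-u)|\xi|^2)$ has
  derivatives bounded by $C_\varsigma|\xi|^{-|\varsigma|}$. By
  \eqref{eps},
  \[
    |\partial^\varsigma S(\xi)|\leq C_\varsigma\alpha|\xi|^{-|\varsigma|}
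    \qquad(\varsigma\neq0).
  \]
  A dyadic decomposition of $\nabla S$, the symbol of
  $-\ri y\mathcal K(y)$, gives $|\mathcal K(y)|\leq C\alpha|y|^{-3}$.
  Moreover $|S(\xi/r)-S(1/r)|\leq C\alpha|\log|\xi||$.

  Pick a smooth radial $\phi$ with $0\leq\phi\leq1$, $\phi=1$ for
  $|y|\leq\frac14$, and $\phi=0$ for $|y|\geq\frac12$. By Parseval's
  formula and the last inequality,
  $\int\mathcal K(y)\phi(y/r)\,\rd y=S(1/r)+O(\alpha)$. The bound on
  $\nabla E$ gives
  \[
    \int|\mathcal K(y)|\phi(y/r)\,|E(x-y)-E(x)|\,\rd y
    \leq C\alpha\,\omega(r)/r^2 .
  \]
  The remaining part of $\mathcal K*E$ comes from $|y|\geq r/4$. It is
  bounded by
  \[
    C\alpha\Bigl(r^{-3}\int_0^{2r}\omega(t)\,\rd t
    +\int_{2r}^\infty\omega(t)t^{-3}\rd t\Bigr)
    \leq C\alpha\,\omega(r)/r^2 .\qedhere
  \]
\end{proof}

\end{document}
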